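\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\title{\bf Risk Bounds in Unimodal Regression via Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof of both risk bounds of Chatterjee and Lafferty for unimodal least squares: the global $n^{-2/3}$ bound and the nearly parametric bound for piecewise constant sequences. The least squares criterion is written as an integral over levels. At each level it is bounded by the maximum of a random walk with negative drift, and the two risk bounds come from two ways of estimating the resulting one-dimensional integral. The only probabilistic inequalities needed are Doob's maximal inequality and Gaussian concentration. The bounds obtained are slightly stronger than the original ones, have explicit constants, and extend to bounded errors.
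\end{abstract}

\section{Introduction}

This paper concerns the accuracy of least squares for a sequence that is known to increase up to an unknown position and to decrease afterwards. \citet{CL} showed that the estimator attains the worst case rate of isotonic regression, and that it is much more accurate when the true sequence has few steps. They proved these two facts by separate arguments. We show that both follow from one elementary calculation.

To fix notation, suppose that
\[
y_i=\theta^*_i+z_i,\qquad i=1,\dots,n,
\]
where the errors $z_i$ are independent $N(0,\sigma^2)$ variables with $\sigma>0$. The vector $\theta^*$ belongs to
\[
\U_n=\bigcup_{m=1}^n C_m,\qquad
C_m=\{\theta\in\R^n:\theta_1\le\dots\le\theta_m\ge\dots\ge\theta_n\}.
\]
A least squares estimator (LSE) $\hat\theta$ is any minimizer of the Euclidean distance $\|y-\theta\|$ over $\U_n$. We write $\M_N$ for the set of nondecreasing sequences in $\R^N$, and $V(\theta)=\max_i\theta_i-\min_i\theta_i$. Fix $m^*$ with $\theta^*\in C_{m^*}$. Let $s_1$ and $s_2$ count the distinct values of $\theta^*$ on $\{1,\dots,m^*\}$ and on $\{m^*+1,\dots,n\}$ respectively, and put $s=s_1+s_2$ and $V=V(\theta^*)$.

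Theorem~2.1 of \citet{CL} states that there is a universal constant $C$ such that, for every $\alpha>0$, with probability at least $1-2n^{-\alpha}$,
\begin{equation}\label{CL1}
\frac1n\|\hat\theta-\theta^*\|^2\le C\sigma^{4/3}(V+\sigma)^{2/3}n^{-2/3}+(C+24\alpha)\sigma^2\frac{\log n}{n}.
\end{equation}
Their Theorem~2.2 states that, with probability at least $1-4n^{-\alpha}$,
\begin{equation}\label{CL2}
\frac1n\|\hat\theta-\theta^*\|^2\le 12\sigma^2\frac sn\log\frac{en}{s}+48(\alpha+2)\sigma^2\frac{s\log n}{n}.
\end{equation}
The proof of \eqref{CL1} combines the metric entropy of monotone sequences with chaining, a truncation and two peeling arguments. The proof of \eqref{CL2} combines a variational formula for the loss with the statistical dimension of the monotone cone.

Two other analyses give oracle inequalities for the unimodal LSE. That of \citet{Bellec} covers both rates, and is the closest to the present work. Its adaptive bound rests on tangent cones and on the identity that the statistical dimension of $\M_N$ equals $\sum_{j\le N}1/j$. That identity is a theorem in its own right; see \citet{ALMT} and \citet{SGP}. The global rate is a separate matter, because approximating $\theta^*$ by a step sequence in the adaptive bound loses a logarithmic factor. \citet{FMR} use metric entropy, and their global bound carries such a factor.

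For isotonic regression, martingale inequalities have long been applied to the explicit min-max formula for the LSE \citep{MW,Zhang,CGS}. Recently \citet{Shang} gave an elementary derivation of the order of the isotonic risk at each signal. These results describe the error of the isotonic estimator itself. To handle an unknown mode we use instead a bound on the supremum of the noise over a neighborhood of a monotone sequence, a quantity that \citet{Cha14} and \citet{CL} estimate by chaining. Our contribution is a direct bound on this supremum that yields both rates at once.

\section{Results}

We begin with the global bound.

\begin{theorem}\label{global}
Let $\theta^*\in\U_n$ and $\alpha>0$. With probability at least $1-n^{-\alpha}$,
\[
\frac1n\|\hat\theta-\theta^*\|^2\le 77\Bigl(\frac{\sigma^2V}{n}\Bigr)^{2/3}+(300+12\alpha)\sigma^2\frac{\log n}{n}.
\]
\end{theorem}

This implies \eqref{CL1}, with $V$ in place of $V+\sigma$. The second result is the adaptive bound.

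\begin{theorem}\label{adaptive}
Let $\theta^*\in\U_n$ and $\alpha>0$. With probability at least $1-4n^{-\alpha}$,
\[
\frac1n\|\hat\theta-\theta^*\|^2\le 30(\alpha+2)\sigma^2\frac{s\log n}{n}.
\]
\end{theorem}

This implies \eqref{CL2}, since the right side is at most the second term there.

\begin{remark}\label{bounded}
\citet{CL} also consider independent, mean zero errors with $|z_i|\le\sigma$. The appendix shows that both theorems hold for such errors with $\sigma^2$ replaced by $\pi\sigma^2/2$. Since $6\pi<24$ and $15\pi<48$, this gives \eqref{CL1} and \eqref{CL2} with the stated numerical constants in the bounded case as well.
\end{remark}

The idea of the proof is as follows. Suppose that one nondecreasing sequence is moved upward from another, $u$. The coordinates that cross a given level $t$ form an interval, and the right endpoint of this interval depends only on $u$ and $t$. The noise collected at that level is therefore a partial sum of a single random walk. The quadratic part of the least squares criterion gives this walk a negative drift, at least as large as the distance $d$ from $t$ down to the nearest value of $u$. The level thus contributes at most $\sigma^2/(2d)$ in expectation. We can raise the drift to at least $\eps$ at a total cost of order $n\eps^2$. Integrating over levels then gives one logarithm for each value of $u$, which is the adaptive rate. It also gives a bound of order $n\eps^2+\sigma^2V/\eps$ plus one logarithm, which is the global rate.

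Several ingredients are borrowed. Lemma~\ref{walk} is the classical martingale bound of \citet{Kingman}. The link between level sets of monotone estimators and extrema of drifted processes goes back at least to \citet{Groeneboom}; see also \citet{Durot}. \citet{JMZ} use a decomposition of the loss over thresholds to characterize isotonic fits. The reduction in Lemma~\ref{reduction} is not new in method. Concentration followed by a union bound over the mode is used by \citet{CL}. The rescaling step is standard and appears in \citet{Bellec}, where, to the best of our recollection, the cut at the two modes is also made. We have not found Lemma~\ref{level} or its proof in earlier work.

\section{Level Set Lemma}

We first record the random walk estimate.

\begin{lemma}\label{walk}
Let $z_1,\dots,z_j$ be independent $N(0,\sigma^2)$ variables and let $\mu>0$. Then
\[
\E\max_{0\le l\le j}\sum_{i=1}^l(z_i-\mu)\le\frac{\sigma^2}{2\mu}.
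\]
\end{lemma}

\begin{proof}
Put $\lambda=2\mu/\sigma^2$. Then $\E e^{\lambda(z_i-\mu)}=1$, so $\exp(\lambda\sum_{i\le l}(z_i-\mu))$ is a nonnegative martingale in $l$ with mean one. By Doob's maximal inequality, the maximum in the statement exceeds $x>0$ with probability at most $e^{-\lambda x}$. Integrating over $x$ gives $1/\lambda$.
\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{level}
Let $z\sim N(0,\sigma^2I_N)$ and let $u\in\M_N$ have $k$ distinct values. Let $0<\eps\le r$ and $L=1+\log(r/\eps)$. Then
\[
\E\sup_{h:\ u+h\in\M_N,\ \|h\|\le r}\Bigl(\langle z,h\rangle-\frac{\|h\|^2}{2}\Bigr)
\le\frac{N\eps^2}{2}+\sigma^2\min\Bigl\{kL,\ \frac{V(u)}{\eps}+L\Bigr\}.
\]
Reversing the coordinates gives the same bound with nonincreasing sequences in place of $\M_N$.
\end{lemma}

\begin{proof}
For $a\ge0$ we have $\int_0^a\max(x,\eps)\,dx\le(a^2+\eps^2)/2$: the integral equals $a\eps$ if $a\le\eps$, and equals the right side otherwise. Taking $a=|h_i|$ and summing over $i$ gives
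\begin{equation}\label{split}
\langle z,h\rangle-\frac{\|h\|^2}{2}\le\frac{N\eps^2}{2}+P(h)+Q(h),
\end{equation}
where
\begin{align*}
P(h)&=\sum_{i:\,h_i>0}\int_{u_i}^{u_i+h_i}\bigl(z_i-\max(t-u_i,\eps)\bigr)\,dt,\\
Q(h)&=\sum_{i:\,h_i<0}\int_{u_i+h_i}^{u_i}\bigl(-z_i-\max(u_i-t,\eps)\bigr)\,dt.
\end{align*}
Applying the map $v\mapsto(-v_N,\dots,-v_1)$ to $z$, $u$ and $h$ exchanges $P$ and $Q$. It preserves $\M_N$, $k$, $V(u)$, the norm and the law of $z$. It is therefore enough to show that $\E\sup_hP(h)\le\frac{\sigma^2}{2}\min\{kL,\,V(u)/\eps+L\}$.

Exchanging the sum and the integral,
\[
P(h)=\int_{u_1}^\infty\sum_{i\in J(t)}\bigl(z_i-\max(t-u_i,\eps)\bigr)\,dt,
\qquad J(t)=\{i:u_i\le t<u_i+h_i\}.
\]
For $t\ge u_1$, let $j(t)$ be the last index with $u_{j(t)}\le t$, and let $d(t)=t-u_{j(t)}$. Neither depends on $h$ or $z$. Since $u$ and $u+h$ are nondecreasing, $J(t)$ is either empty or an interval with right endpoint $j(t)$. Every $i\in J(t)$ satisfies $d(t)\le t-u_i<h_i\le r$. So only levels in $T=\{t\ge u_1:d(t)<r\}$ contribute, and
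\[
\sup_hP(h)\le\int_T\ \max_{0\le l\le j(t)}\ \sum_{i=j(t)-l+1}^{j(t)}\bigl(z_i-\max(d(t),\eps)\bigr)\,dt.
\]
The integrand is nonnegative. Tonelli's theorem and Lemma~\ref{walk}, applied to $z_{j(t)},\dots,z_1$, give
\begin{equation}\label{integral}
\E\sup_hP(h)\le\frac{\sigma^2}{2}\int_T\frac{dt}{\max(d(t),\eps)}.
\end{equation}

The set $T$ is the disjoint union of $k$ intervals of length at most $r$. One starts at each value $v$ of $u$, and on it $d(t)=t-v$. Each interval contributes at most $\int_0^r dx/\max(x,\eps)=L$, so the integral in \eqref{integral} is at most $kL$. Alternatively, the levels in $[u_1,u_N)$ contribute at most $V(u)/\eps$ and the last interval contributes $L$. These are the two required bounds.
\end{proof}

\section{Global Risk Bound}

In this section we pass from monotone to unimodal sequences and prove Theorem~\ref{global}. We use Gaussian concentration in the following form \citep[Theorem~5.5]{BLM}.

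\begin{theorem}[Gaussian concentration]\label{conc}
If $z\sim N(0,\sigma^2I_n)$ and $f:\R^n\to\R$ is $r$-Lipschitz, then for all $\lambda\ge0$,
\[
\E e^{\lambda f(z)}\le\exp\bigl(\lambda\,\E f(z)+\lambda^2\sigma^2r^2/2\bigr).
\]
\end{theorem}

The following lemma serves for both risk bounds.

\begin{lemma}\label{reduction}
Let $L=1+\frac12\log n$ and $0<\delta<1$. Suppose that $r>0$ satisfies
\begin{equation}\label{radius}
\sigma^2\min\Bigl\{(s+1)L,\ \frac{2V\sqrt n}{r}+3L\Bigr\}\le r^2.
\end{equation}
Then, with probability at least $1-\delta$, every LSE satisfies
\[
\|\hat\theta-\theta^*\|\le4r+2x,\qquad\text{where } x=\sigma\sqrt{2\log(n/\delta)}.
\]
\end{lemma}

\begin{proof}
For $1\le m\le n$ define
\[
K_m=\{c(\theta-\theta^*):\theta\in C_m,\ 0\le c\le1\},\qquad
f_m(z)=\sup_{h\in K_m,\ \|h\|\le r}\langle z,h\rangle.
\]
As a supremum of $r$-Lipschitz linear functions, $f_m$ is convex and $r$-Lipschitz.

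Put $a=\min(m,m^*)$ and $b=\max(m,m^*)$, and cut the indices into the intervals
\[
I_1=\{1,\dots,a\},\qquad I_2=\{a+1,\dots,b\},\qquad I_3=\{b+1,\dots,n\},
\]
ignoring any that is empty. Let $h=c(\theta-\theta^*)\in K_m$. Both $\theta^*$ and $\theta^*+h=(1-c)\theta^*+c\theta$ are nondecreasing on $I_1$ and nonincreasing on $I_3$. On $I_2$ the sequences $\theta$ and $\theta^*$ are monotone in opposite directions. Hence $h$ itself is nonincreasing there if $m<m^*$, and nondecreasing if $m>m^*$.

We may therefore apply Lemma~\ref{level} on each interval with $\eps=r/\sqrt n$, taking $u=\theta^*$ on $I_1$ and $I_3$, and $u=0$ on $I_2$. These three choices of $u$ have at most $s_1+s_2+1$ values in total, and their ranges sum to at most $2V$. For $\|h\|\le r$ we have $\langle z,h\rangle\le r^2/2+(\langle z,h\rangle-\|h\|^2/2)$, and the last expression is a sum over the three intervals. Thus
\[
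\E f_m(z)\le\frac{r^2}{2}+\frac{n\eps^2}{2}+\sigma^2\min\Bigl\{(s+1)L,\ \frac{2V}{\eps}+3L\Bigr\}\le2r^2
\]
by \eqref{radius}. Theorem~\ref{conc} now gives
\begin{equation}\label{mgf}
\E e^{\lambda f_m(z)}\le\exp\bigl(2\lambda r^2+\lambda^2\sigma^2r^2/2\bigr),\qquad\lambda\ge0.
\end{equation}
By Markov's inequality with $\lambda=x/(\sigma^2r)$, we get $\P(f_m(z)>2r^2+rx)\le e^{-x^2/(2\sigma^2)}=\delta/n$. So, with probability at least $1-\delta$, we have $f_m(z)\le2r^2+rx$ for all $m$.

Work on this event. Let $\hat h=\hat\theta-\theta^*$, and choose $m$ with $\hat\theta\in C_m$. If $\|\hat h\|\le r$ we are done. Otherwise $r\hat h/\|\hat h\|\in K_m$. Expanding $\|y-\hat\theta\|^2\le\|y-\theta^*\|^2$ gives $\|\hat h\|^2\le2\langle z,\hat h\rangle$, and therefore
\[
\|\hat h\|\le\frac2r\Bigl\langle z,\frac{r\hat h}{\|\hat h\|}\Bigr\rangle\le\frac2r f_m(z)\le4r+2x.\qedhere
\]
\end{proof}

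\begin{proof}[Proof of Theorem~\ref{global}]
The claim is vacuous for $n=1$. For $n\ge2$ we have $L\le2\log n$. Take $\delta=n^{-\alpha}$ and
\[
r^2=(2\sigma^2V\sqrt n)^{2/3}+3\sigma^2L.
\]
Since $r\ge(2\sigma^2V\sqrt n)^{1/3}$, condition \eqref{radius} holds through the second term of the minimum. By Lemma~\ref{reduction} and the inequality $(p+q)^2\le3p^2+\frac32q^2$, with probability at least $1-n^{-\alpha}$,
\[
\|\hat\theta-\theta^*\|^2\le48r^2+6x^2\le48\cdot2^{2/3}(\sigma^2V)^{2/3}n^{1/3}+\bigl(288+12(1+\alpha)\bigr)\sigma^2\log n.
\]
Divide by $n$ and note that $48\cdot2^{2/3}<77$.
\end{proof}

\section{Adaptive Risk Bound}

The adaptive bound comes from the other term of the minimum in \eqref{radius}.

\begin{proof}[Proof of Theorem~\ref{adaptive}]
Take $\delta=4n^{-\alpha}$. We may assume $\delta<1$, so that $n\ge2$ and $n^{\alpha+2}>16$. Since $s+1\le2s$, condition \eqref{radius} holds with $r^2=2\sigma^2sL=\sigma^2s\log(e^2n)$. By Lemma~\ref{reduction} and the inequality $(p+q)^2\le\frac32p^2+3q^2$, with probability at least $1-\delta$,
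\[
\|\hat\theta-\theta^*\|^2\le24r^2+12x^2
=24\sigma^2\Bigl(s\log(e^2n)+\log\frac n\delta\Bigr)
\le24\sigma^2s\log\frac{e^2n^{\alpha+2}}{4}.
\]
Finally, $e^2/4<2<n^{(\alpha+2)/4}$, so the last logarithm is at most $\frac54(\alpha+2)\log n$.
\end{proof}

\section{Discussion}

The global and adaptive rates of the unimodal LSE are two estimates of the same integral, \eqref{integral}. The estimate that counts the values of $\theta^*$ replaces the statistical dimension formula. The estimate that uses only their range replaces metric entropy, chaining and truncation. Peeling is avoided because the sets $K_m$ are closed under shrinking toward the origin, so that a single radius suffices.

Our aim has been the two theorems of \citet{CL}. We have not treated misspecified models, for which we refer to \citet{Bellec} and \citet{FMR}. The adaptive bounds in those papers also have $\log(en/s)$ in place of $\log n$ in the term proportional to $s$, which is sharper when $s$ is close to $n$.

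\appendix
\section{Appendix}

We justify Remark~\ref{bounded} by a standard comparison with Gaussian variables \citep[see][Chapter~4]{LT}.

\begin{lemma}
If the errors are independent with mean zero and $|z_i|\le\sigma$, then Lemma~\ref{reduction} and Theorems~\ref{global} and~\ref{adaptive} hold with $\sigma$ replaced by $\tau=\sigma\sqrt{\pi/2}$.
\end{lemma}

\begin{proof}
Given $z$, draw independent signs $\xi_i\in\{-1,1\}$ with $\E(\xi_i\mid z)=z_i/\sigma$, the law of $\xi_i$ depending only on $z_i$. Unconditionally these are independent fair signs. Let $g\sim N(0,I_n)$ be independent of $(z,\xi)$, and put $\tilde z_i=\tau\xi_i|g_i|$. Then $\tilde z\sim N(0,\tau^2I_n)$, and $\E(\tilde z\mid z)=z$ because $\E|g_i|=\sqrt{2/\pi}$.

For $\lambda\ge0$ the function $e^{\lambda f_m}$ is convex, so Jensen's inequality gives $\E e^{\lambda f_m(z)}\le\E e^{\lambda f_m(\tilde z)}$. Hence, if \eqref{radius} holds with $\tau$ in place of $\sigma$, so does \eqref{mgf}. The arguments that follow \eqref{mgf} use no other property of the error distribution.
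\end{proof}

\end{document}
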